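# The Self-Averaging Exponent of the Energy in Critical Disordered Ashkin-Teller Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sample to sample variance $V_E$ of the energy density in the random bond Ashkin-Teller ferromagnet on an $l\times l$ square lattice. The family runs from two decoupled Ising models to the four-state Potts model. Wiseman and Domany concluded from simulations that at criticality $V_E\sim l^{-y_v}$ with $y_v<2$. We prove that $y_v=2$, for every nonzero strength of disorder and at every temperature. The variance lies between a constant times $l^{-2}(1+[C])^2$, where $[C]$ is the mean specific heat, and $l^{-2}\exp(A\sqrt{\ln l})$. All higher moments of the fluctuation scale with the same exponent. Along the way we show that the mean influence of a boundary at distance $r$ on a bond is at most $r^{-1+o(1)}$. It follows that $\alpha\le0$ throughout the family. The proof is nonperturbative and makes no scaling assumption. It does not decide whether the magnetization and the susceptibility are self-averaging.

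## I. Introduction

How large are the differences between two critical samples that have the same distribution of bonds? Far from criticality a density has variance of order $l^{-d}$, because the sample consists of many nearly independent parts. At the critical point this reasoning fails.

Wiseman and Domany (WD) [1] examined the question in the random bond Ashkin-Teller model. They found that the magnetization and the susceptibility are not self-averaging. For the energy they reported weak self-averaging, $V_E\sim l^{-y_v}$ with $0<y_v<2$. They also proposed a scaling theory, built on a random shift of the critical temperature, which expresses $V_E$ through the specific heat.

The theory was later refined by renormalization group arguments [2] and further simulations [3]. Replica calculations treat the energy of weakly disordered Ising [4] and Baxter [5] models. None of this work is rigorous.

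The rigorous results are much weaker. Chayes et al. [6] proved a form of the Harris bound [7] for a finite size correlation length. This does not control the energy or the specific heat without hyperscaling. Aizenman and Wehr [8] proved that disorder removes the latent heat in two dimensions. The quantitative versions of their theorem bound the influence of a boundary at distance $r$ by a power of $1/\ln\ln r$ for general systems [9], and by about $(\ln r)^{-3/4}$ for random bond Potts models [10]. We know of no published power-law bound for the models of Ref. [1] at arbitrary disorder.

Here we determine the exponent of the energy exactly for all those models: $y_v=2$. Thus the weak self-averaging reported by WD is not the asymptotic behavior. The leading term of their theory for $V_E$, on the other hand, is a rigorous lower bound.

Two neighboring questions should be kept apart from ours. References [4,5] compare the fluctuations with the *singular part* of the mean energy, which itself tends to zero; we study the absolute variance. Also, WD's conclusion about the magnetization and the susceptibility is neither proved nor disproved here.

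Several ingredients are borrowed. Comparing the gain from disorder with a surface tension goes back to Refs. [8,11], and the covariance estimate of Lemma 4 is in the spirit of Ref. [6]. The height and cluster representations are those of Refs. [12,13]. The stability of the six-vertex polynomial is a form of the Lee-Yang theorem of Suzuki and Fisher [14]. The counting of spanning clusters follows Aizenman [15], and the Appendix adapts an idea of Bollobás and Riordan [16]. The new steps are a bound on the surface tension by the fluctuation of a height difference, and a bound on that fluctuation in a random environment.

Section II defines the model and Sec. III the quantities we estimate. The results are stated in Sec. IV and derived in Sec. V. Section VI compares them with the earlier data and theory.

## II. The random bond Ashkin-Teller model

Each site carries two Ising spins $\sigma,\tau$ and the polarization $P=\sigma\tau$. For an edge $e=xy$ write $\sigma_e=\sigma_x\sigma_y$, and define $\tau_e$ and $P_e$ likewise. A configuration has weight $e^{H}$, where

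$$H=\sum_eH_e,\qquad H_e=K_e(\sigma_e+\tau_e)+\Lambda_e\sigma_e\tau_e .$$

The temperature is absorbed in the couplings. We make one assumption.

**(D)** The $K_e\ge0$ are independent, identically distributed, bounded and not constant. Moreover $\Lambda_e=\lambda(K_e)$ with $0\le\lambda(K)\le K$, where $\lambda$ is either zero or strictly increasing on the support of $K_e$.

The choice $\lambda=0$ gives the Ising model and $\lambda(K)=K$ the four-state Potts model. Bond dilution is allowed.

The weight of an edge is $c+b\sigma_e$ if $P_e=1$ and $a$ if $P_e=-1$, with

$$a=e^{-\Lambda},\qquad b=e^{\Lambda}\sinh2K,\qquad c=e^{\Lambda}\cosh 2K .$$

Thus $\tanh 2K=b/c$ and $e^{4\Lambda}-1=(c^2-a^2-b^2)/a^2$. The range $0\le\Lambda\le K$ becomes

$$a^2+b^2\le c^2,\qquad c\le a+b. \tag{1}$$

Zero coupling is the case $b=0,\ a=c$. Infinite coupling is the case $a=0,\ b=c$.

Duality exchanges $a$ and $b$. By these formulas, the member of a dual pair with $b>a$ has the larger $K$ and, unless $\Lambda=0$, the larger $\Lambda$. The critical models of WD mix two dual couplings, so they satisfy (D).

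We often use the Griffiths-Kelly-Sherman (GKS) inequalities [17]. In a ferromagnet, products of the spins $\sigma,\tau$ have nonnegative means and nonnegative covariances. Their means therefore increase with every coupling. Infinite couplings and nonnegative fields are allowed.

## III. Variances and boundary influence; definitions

Thermal averages and covariances are written $\langle\cdot\rangle$ and $\langle\cdot\,;\cdot\rangle$. The average over samples is $[\cdot]$, and $\|X\|_p=[|X|^p]^{1/p}$. On the $l\times l$ torus put

$$E_l=-l^{-2}\langle H\rangle,\qquad C_l=l^{-2}\langle H;H\rangle,\qquad V_E=\|E_l-[E_l]\|_2^2 .$$

Let $B_r(e)$, $r\ge2$, be the square of side $2r$ centered at the left or lower end of $e$. Let $\langle\cdot\rangle^0_r$ be its free state. Let $\langle\cdot\rangle_r^1$ be its wired state, in which both spins are constant along the boundary. The boundary influence is

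$$\delta_e(r)=\sum_{O\in\{\sigma_e,\tau_e,P_e\}}\big(\langle O\rangle^1_r-\langle O\rangle_r^0\big),\qquad \Delta(r)=[\delta_e(r)] .$$

By GKS, the value of $\langle O\rangle$ in any larger square or torus lies between the free and wired values. In particular $\delta_e(r)$ decreases with $r$.

Next let $\mathcal R=[-r,r]\times[\lceil r/2\rceil,r]$. The couplings along either vertical side may be replaced by infinite ones. Let $Z_{ij}$ be the partition function of $\mathcal R$, where $i=1$ ($j=1$) means that both spins are constant on the top (bottom) row and $0$ means no constraint. The surface tension is

$$\Sigma=\ln\frac{Z_{11}Z_{00}}{Z_{10}Z_{01}}\ \ge 0 .$$

Finally put $\Phi(l)=\exp\sqrt{\ln l}$. Every power of $\Phi$ is $l^{o(1)}$. The positive constants $A$ and $\kappa$ may change from line to line and depend only on the law of the couplings.

## IV. Variance results

**Theorem 1.** *Assume (D). For $l\ge16$,*

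$$\kappa\, l^{-2}\,(1+[C_l])^2\ \le\ V_E\ \le\ l^{-2}\,\Phi(l)^{A}. \tag{2}$$

*Moreover, for each $p\ge2$ there is $A_p$ such that $\|E_l-[E_l]\|_p\le l^{-1}\Phi(l)^{A_p}$.*

In particular $y_v=2$ and $[C_l]=l^{o(1)}$ at most. The upper bounds come from the next theorem.

**Theorem 2.** *Assume (D). Then $\Delta(r)\le r^{-1}\Phi(r)^A$ for all $r\ge2$.*

If all couplings are multiplied by $\beta$, the constants in both theorems are uniform for $\beta$ in compact subsets of $(0,\infty)$. The position of the critical point is never needed. Both theorems rest on the following estimate.

**Proposition 3.** *For large $r$, $[\Sigma]\le\Phi(r)^A$.*

## V. Finite size scaling of the energy fluctuations

The mechanism is as follows. The random bonds in a square of side $r$ change the difference between its wired and free free energies by about $r\Delta(r)$. The surface tension limits this change. It is itself limited by the number of level lines of a height function that span the sample, and that number is small.

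### A. From the surface tension to the variance

Put $\psi_f=K_f-[K_f]$ for an edge $f$. We consider two functions $G$ of the couplings:

* (a) $G=\ln(Z^1/Z^0)$, the log ratio of the wired and free partition functions of a square with $f$ in its interior. Set $g_O=\langle O\rangle^1-\langle O\rangle^0$.
* (b) $G=\langle H-H_f\rangle$ on the torus. Set $g_O=\langle H-H_f;O\rangle$.

Here $O\in\{\sigma_f,\tau_f,P_f\}$. In both cases $g_O\ge0$, $\partial G/\partial K_f=g_\sigma+g_\tau$ and $\partial G/\partial\Lambda_f=g_P$. Let $g=g_\sigma+g_\tau+g_P$.

**Lemma 4.** *In both cases $[\psi_fG]\ge\kappa[g]$.*

*Proof.* We first show that $g$ changes by at most a bounded factor when the couplings of $f$ vary.

In case (a), the $g_O$ are the Fourier coefficients of the difference of two laws of $(\sigma_f,\tau_f)$. So $g$ is comparable to their total variation distance. Changing the couplings of $f$ reweights both laws by the same function, bounded above and below. This alters the distance by a bounded factor.

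In case (b), each of the four values of $(\sigma_f,\tau_f)$ has probability bounded below. So $g$ is comparable to the oscillation of $\langle H-H_f\mid\sigma_f,\tau_f\rangle$, which does not involve the couplings of $f$.

Let $K,K'$ be independent copies of $K_f$. Then

$$[\psi_fG]=\tfrac12\big[(K-K')(G(K)-G(K'))\big].$$

For $K>K'$, integration along the segment between the two pairs of couplings gives

$$G(K)-G(K')\ge\kappa\min\{K-K',\lambda(K)-\lambda(K')\}\,g .$$

This proves the lemma when $\lambda$ is strictly increasing. When $\lambda=0$ the two spins are independent and $g_P\le g_\sigma+g_\tau$. The minimum can then be replaced by $K-K'$. ∎

*Proof of Theorem 2, given Proposition 3.* Wire the four sides of $[-r,r]^2$ one after another. Then $\ln(Z^1/Z^0)=T_1+\dots+T_4$. Here $e^{T_i}$ is the probability that the spins are constant on side $i$, given that they are constant on each earlier side. By GKS, $T_i$ increases with every coupling.

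Rotate the square so that side $i$ is the top. Setting all couplings outside $\mathcal R$ to zero gives the lower bound $T_i^-=\ln(Z_{10}/Z_{00})$. Making them infinite, together with those of the bottom row of $\mathcal R$, gives

$$T_i^-\le T_i\le T_i^-+\Sigma .$$

Let $\Psi$ be the sum of $\psi_f$ over the edges of $[-r/4,r/4]^2$. It has mean zero and is independent of $T_i^-$ and $\Sigma$. Hence

$$[\Psi T_i]\le[|\Psi|]\,[\Sigma]\le Ar\,\Phi(r)^A .$$

For these edges $B_{2r}(f)$ contains the square. So Lemma 4(a) gives $\sum_i[\Psi T_i]\ge\kappa r^2\Delta(2r)$. The theorem follows, since $\Delta$ is decreasing and bounded. ∎

*Proof of Theorem 1.* We begin with the lower bound. By GKS, raising $K_f$ from $K'$ to $K$ raises $\langle H_f\rangle$ by at least $(K-K')\tanh K$. Thus $[\psi_f\langle H_f\rangle]\ge\kappa$. Together with Lemma 4(b) and $\langle H_f;H_f\rangle\le A$, this gives

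$$[\psi_f\langle H\rangle]\ge\kappa\big(1+[\langle H;H_f\rangle]\big).$$

Sum over $f$ and apply the Cauchy-Schwarz inequality, with $\|\sum_f\psi_f\|_2\le Al$. This yields the left side of (2).

For the upper bounds fix $p\ge2$ and allow the constants to depend on $p$. Suppose that variables $X_S$ are attached to $k$ blocks $S$ of comparable size. Suppose each depends only on couplings within a bounded number of block lengths. The blocks split into boundedly many independent classes, so the Marcinkiewicz-Zygmund inequality gives

$$\Big\|\sum_S(X_S-[X_S])\Big\|_p\le A\sqrt k\,\max_S\|X_S\|_p. \tag{3}$$

Put $m=\lceil\Phi(l)\rceil$ and $r_j=2m^j$. Let $n\le\sqrt{\ln l}$ be the last index with $r_n\le l/8$. Let $u_j$ be the largest value of $\|\sum_{e\in S}\delta_e(r_j)\|_p$ over rectangles $S$ with sides at most $2r_j$. Since $\delta_e(r_{j+1})\le\delta_e(r_j)$, Eq. (3) gives

$$u_{j+1}\le Ar_{j+1}^2\Delta(r_j)+Am\,u_j .$$

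By Theorem 2, $u_{j+1}/r_{j+1}\le\Phi(l)^A+Au_j/r_j$. Therefore $u_j/r_j\le\Phi(l)^A$ for all $j\le n$.

Now write

$$\langle H_e\rangle=\langle H_e\rangle^0_{r_0}+\sum_{j=0}^nY_{e,j},\qquad Y_{e,j}=\langle H_e\rangle^0_{r_{j+1}}-\langle H_e\rangle^0_{r_j},$$

with the torus value in place of $\langle H_e\rangle^0_{r_{n+1}}$. Then $0\le Y_{e,j}\le A\delta_e(r_j)$.

For $j<n$ apply (3) with blocks of side about $r_{j+1}$. The centered sum $\sum_e(Y_{e,j}-[Y_{e,j}])$ has norm at most

$$A\,(l/r_{j+1})\,m^2u_j=Alm\,u_j/r_j .$$

For $j=n$ the triangle inequality gives $A(l/r_n)^2u_n$, which obeys the same bound. The first term contributes at most $Al$. Summing over $j$ gives $\|\langle H\rangle-[\langle H\rangle]\|_p\le l\,\Phi(l)^A$. ∎

### B. Interpolating boundary conditions and heights

It remains to prove Proposition 3. For $s\in[-\infty,\infty]$ put $\eta=1/\cosh s$. Multiply the weight in $\mathcal R$ by the following product over the top row:

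$$\prod_x(1+\eta\sigma_x)\quad(s\le0),\qquad\quad \prod_x(1+\sigma_x)\prod_e\Big(\frac{1+\eta}2+\frac{1-\eta}2P_e\Big)\quad(s\ge0).$$

Do the same on the bottom row with a parameter $s'$. Call the partition function $Z(s,s')$. The model is a ferromagnet for all $s,s'$.

At $s=-\infty$ the row is free. At $s=\infty$ it has $\sigma=1$ and constant $\tau$. Hence

$$\frac{Z(\infty,\infty)Z(-\infty,-\infty)}{Z(\infty,-\infty)Z(-\infty,\infty)}=2q\,e^{\Sigma}\ge e^\Sigma ,$$

where $q\ge1/2$ is the probability that $\sigma$ agrees on the two wired rows.

Let $s_0=\ln(4r+2)$. We claim that

$$1\le \frac{Z(\pm s_0,s')}{Z(\pm\infty,s')}\le(1+\eta)^{2r+1}\le e .$$

For the minus sign, expand the product and use GKS. For the plus sign, GKS shows that at $s=0$ no pattern of the $P_e$ on the row is more probable than the pattern with all $P_e=1$. The same bounds hold for $s'$. Therefore

$$\Sigma\le A+\int_{-s_0}^{s_0}\!\int_{-s_0}^{s_0}|\partial_s\partial_{s'}\ln Z|\,ds\,ds' . \tag{4}$$

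We now sum over $\sigma$ at fixed $P$. Write the boundary factors as a factor $1+\eta_x\sigma_x$ for each boundary site and a weight $\eta_e$ for each boundary edge with $P_e=-1$. Expanding in $\sigma$ selects a set of edges, each of weight $b$, and a set of *marks*, each of weight $\eta_x$. Draw a mark as a half-edge pointing out of $\mathcal R$. Every site meets an even number of selected edges and marks.

These are therefore the domain walls of a spin $P^*$ on the faces. The faces are the unit squares of $\mathcal R$, one face outside each top or bottom edge, and two faces $L$ and $R$ on the left and right. In the resulting model of $(P,P^*)$ an edge has weight

* $c$, if neither spin changes there;
* $a$, if only $P$ changes along it;
* $b$, if only $P^*$ changes across it;
* $0$, if both change.

In addition, each change of $P^*$ across a mark has weight $\eta_x$. Each change of $P$ along the top or bottom row has weight $\eta_e$.

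This description is symmetric between sites and faces. Reversing the expansion with their roles exchanged shows that $P^*$ is the polarization of an Ashkin-Teller model on the faces, with $a$ and $b$ interchanged. By (1) this dual model is also a ferromagnet, so GKS applies to it.

Define heights by $h(v)-h(x)=P_xP^*_v$ for each site $x$ and adjacent face $v$. The two sites and two faces of an edge form a rhombus. The sum of the increments around it is $(P_x-P_{x'})(P^*_v-P^*_{v'})=0$. The rhombi tile a disc, so $h$ is defined up to a constant. Take it even on sites and odd on faces, and put

$$Q=\tfrac12\big(h(R)-h(L)\big).$$

### C. The surface tension and the height difference

**Lemma 5.** *In every sample, and for all finite nonzero $s,s'$, $\ |\partial_s\partial_{s'}\ln Z|\le\langle Q;Q\rangle$.*

*Proof.* A polynomial is *stable* if it has no zero when all its variables have positive imaginary part. We use two standard facts.

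First, products, identification of variables, differentiation and setting a variable to zero all preserve stability, unless the result vanishes identically [18].

Second, if $p$ is real, stable and of degree at most one in each variable, then $\partial_ip\,\partial_jp\ge p\,\partial_i\partial_jp$ at all real points [19].

Traverse a rhombus counterclockwise. Attach a variable to each side, and include it when the height goes up along that side. The generating polynomial is

$$a(z_1z_2+z_3z_4)+b(z_1z_4+z_2z_3)+c(z_1z_3+z_2z_4). \tag{5}$$

The eigenvalues of this quadratic form are proportional to $a+b+c$, $a-b-c$, $b-a-c$ and $c-a-b$. By (1) only the first is positive.

Such a form is stable. Indeed, suppose it vanishes at $x+iy$, where $y$ has positive entries. Then $x$ is orthogonal to $y$ for the form, and the form has the same positive value at $x$ and at $y$. This requires two positive eigenvalues.

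Adjacent rhombi traverse their common side in opposite directions. So exactly one of its two variables $z,z'$ must be present. This is enforced by putting $z=z'=t$, differentiating in $t$ and setting $t=0$. Gluing all rhombi in this way gives a stable polynomial in the variables of the boundary sides. It contains all weights except the $\eta$'s.

Pair the top sides around the sites if $s<0$, and around the faces if $s>0$. In the second case the two end sides stay single. The boundary weight is $\eta$ for each pair with equal increments and $1$ otherwise. To each pair glue, along $y$ and $y'$, the polynomial

$$yy'+ww'+\tfrac12(y+y')(w+w').$$

It has the form (5) with weights $\frac12,\frac12,1$, so it is stable. (This is the symmetrization of Ref. [20].) Do the same at the bottom, and call the result $p$.

On the top put $w=e^{\varphi+s}$ and $w'=e^{\varphi-s}$, and give single sides the value $e^\varphi$. Use $s',\varphi'$ at the bottom. A pair with zero, one or two rises then has weight $1$, $e^\varphi\cosh s$ or $e^{2\varphi}$. The number of rises is a constant minus $Q$ on the top and a constant plus $Q$ on the bottom. Hence

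$$p=F(s,\varphi)\,F'(s',\varphi')\,Z(s,s')\,\big\langle e^{(\varphi'-\varphi)Q}\big\rangle$$

for some positive functions $F,F'$.

For a top variable $w_i$ and a bottom variable $w_j$, let $D_{ij}=w_iw_j\partial_i\partial_j\ln p$. By the second fact, $D_{ij}\le0$. At $\varphi=\varphi'=0$, the derivative $\partial_s\partial_{s'}\ln Z$ is a sum of the $D_{ij}$ with coefficients $0$ or $\pm1$. Its modulus is therefore at most

$$-\sum_{i,j}D_{ij}=-\partial_\varphi\partial_{\varphi'}\ln p=\langle Q;Q\rangle .\qquad∎$$

### D. Counting level lines

Let $n$ be an even integer strictly between $h(L)$ and $h(R)$. The walls between faces with $h<n$ and faces with $h>n$ separate $L$ from $R$. They therefore contain a simple path of sites of height $n$ from a top mark to a bottom mark. Choose one such path for each $n$ and call it a *level line*. There are $|Q|$ level lines, and they are disjoint.

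**Clusters.** Given $(P,P^*)$, open every edge across which $P^*$ changes. Open each edge where neither spin changes with probability $1-a/c$. Regard each factor $\eta_e$ as a parallel edge, opened with probability $1-\eta_e$ if $P_e=1$. The open edges define *site clusters*. Define *face clusters* in the same way, with the roles of sites and faces exchanged.

A closed edge carries no wall of $P^*$, and its weight does not depend on $P$. This has three consequences, each with a counterpart for faces.

1. The height is constant on each cluster.
2. $\langle P_xP_y\rangle$ is the probability that $x$ and $y$ lie in the same cluster.
3. Condition on a set $U$ being a union of clusters, and on all spins, walls and open edges outside it. Then the law inside is that of the model *restricted* to $U$. The conditioning event has probability $WZ_U/Z$, where $Z_U$ is the restricted partition function and $W$ does not depend on the couplings inside $U$.

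For a set of sites, restriction sets all other couplings and fields to zero. For a set of faces, it makes all other couplings infinite and puts $\eta_x=1$ for every mark not between two faces of $U$. The logarithmic derivative of $Z_U/Z$ in a coupling inside $U$ is a difference $\langle O\rangle_U-\langle O\rangle$. So by GKS,

$$Z_U/Z\ \text{ is decreasing in these couplings for sites, and increasing for faces.} \tag{6}$$

A site cluster *spans* if it contains a wall from a top mark to a bottom mark. A face cluster spans if it contains a wall of $P$ from above the top row to below the bottom row, and contains neither $L$ nor $R$. Spanning clusters of one kind are ordered from left to right.

Different level lines lie in different spanning site clusters. Between two level lines of heights $n<n'$ there is also a spanning face cluster. Indeed, the edges joining sites with $h\le n$ to sites with $h>n$ separate the two lines, so they contain a wall of $P$ running between them. Its cluster cannot cross either line.

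**Gates.** A *gate* is an image, under a symmetry of the lattice, of one of two figures with integer size $t$:

* the square $[0,t]^2$, whose *ends* are its top and bottom;
* the rectangle $[-2t,2t]\times[0,t]$, whose ends are $[-2t,0]\times\{0\}$ and $[0,2t]\times\{t\}$.

A path *crosses* the gate if a piece of it joins the two ends inside the gate.

The *flanks* of the square are its left and right sides. One flank of the rectangle is the right half of its bottom. The other is its left side together with the left half of its top. In each case a reflection of the lattice exchanges the flanks with the two remaining boundary arcs.

Extend the random couplings independently to the whole lattice. Let $\mathcal N$ be the network of sites of the gate, with each flank merged into a terminal. Let $\mathcal N^*$ be the mirror image of its planar dual. This is a network of faces with one terminal outside each flank. Let $\pi$ be the correlation of $P$ between the terminals of $\mathcal N$, and $\pi^*$ that of $P^*$ between the terminals of $\mathcal N^*$.

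**Lemma 6.** $\max([\pi],[\pi^*])\ge1/12$.

*Proof.* Sum over the spins of $\mathcal N$ other than the terminals. By symmetry the result is a single effective edge, with some weights $a,b,c$. Then $\pi=(c-a)/(c+a)$. The terminal correlation of $\sigma$, and that of $\tau$, is $b/(c+a)$. GKS gives $\pi\ge b^2/(c+a)^2$, that is, $a^2+b^2\le c^2$.

In the $(P,P^*)$ description, $c$ and $b$ are the weights for equal and unequal $P^*$ on the two outer faces, when $P$ agrees on the terminals. So the planar dual has terminal correlation $(c-b)/(c+b)$. Since $\min(a,b)\le c/\sqrt2$, the two correlations add up to at least $3-2\sqrt2>1/6$. Now average, using the reflection invariance of the disorder. ∎

**Lemma 7.** *Let a gate avoid the top and bottom rows of $\mathcal R$, and let $\nu$ be the number of level lines that cross it. Then $[\langle\nu^2\rangle]\le A$, uniformly in the gate, $r$, $s$ and $s'$.*

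*Proof.* Suppose first that $[\pi^*]\ge1/12$. Let $N\ge\nu$ be the number of spanning site clusters that contain a path crossing the gate.

Fix $k\ge1$. On the event $N\ge k+1$, let $\gamma$ be the $k$th such cluster from the left and $\gamma'$ the last one. Choose a spanning wall in each by a fixed rule. Let $U$ be the set of sites outside $\gamma\cup\gamma'$ that lie between these walls. It is a union of clusters. Condition on $U$ and the data outside it, which determine $\gamma$ and $\gamma'$. The event $N\ge k+2$ requires a spanning cluster in $U$.

A face cluster joining $L$ to $R$ excludes any spanning wall. So the conditional probability of $N\ge k+2$ is at most $1-\pi_U$, where $\pi_U=\langle P^*_LP^*_R\rangle_U$. We need two properties of $\pi_U$.

*It decreases with the couplings inside $U$.* The product $P_L^*P_R^*$ is the parity of the number of top marks. So $\pi_U$ is the factor by which $Z_U$ changes when the top fields are reversed. Replace the top and bottom fields by couplings to two extra spins, and let $\rho$ be their correlation. Then $\pi_U=(1-\rho)/(1+\rho)$, and $\rho$ is increasing by GKS.

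*It is at least $\pi^*$.* Take paths in $\gamma$ and $\gamma'$ that cross the gate. Each separates the terminals of $\mathcal N^*$. Merge with each terminal all faces that touch the nearer path or lie beyond it. By GKS for the dual model, this raises $\pi^*$. Only edges between the two paths remain. They lie in the convex hull of the paths, hence in $\mathcal R$.

In the restricted model each of these edges has the same dual coupling or an infinite one. The faces touching $\gamma$ are tied to $L$, and those touching $\gamma'$ are tied to $R$. Discarding all other dual couplings lowers $\pi_U$ and gives a network at least as strongly coupled as the merged one. Hence $\pi_U\ge\pi^*$.

Let $w$ be the thermal probability of the conditioning data. By (6), both $w$ and $\pi_U$ decrease with the couplings inside $U$, and $\pi_U$ depends on no others. The positive association of independent variables gives

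$$[w\,\pi_U]\ge[w]\,[\pi_U]\ge[w]/12 .$$

Summing over the conditioning data,

$$[\mathrm{Prob}(N\ge k+2)]\le\tfrac{11}{12}\,[\mathrm{Prob}(N\ge k+1)] . \tag{7}$$

Thus $N$ has a bounded second moment.

Suppose instead that $[\pi]\ge1/12$. Now let $N$ count the spanning face clusters that contain a path crossing the gate. If two level lines cross the gate, so does any wall that separates them. Otherwise a curve could join them inside the gate while avoiding that wall. Hence $\nu\le N+1$.

Repeat the argument with $U$ a set of faces and $\pi_U=\langle P_xP_y\rangle_U$, where $x$ and $y$ lie on the left and right sides of $\mathcal R$. A site cluster joining $x$ to $y$ excludes a spanning face cluster. The sites touching $\gamma$ are tied to $x$, and those touching $\gamma'$ to $y$. The same merging argument, now in $\mathcal N$, gives $\pi_U\ge\pi$. By GKS and (6), both $\pi_U$ and $w$ now increase with the couplings inside $U$. So (7) holds again. ∎

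*Proof of Proposition 3.* Lemma 8 in the Appendix gives a fixed family of at most $\Phi(r)^A$ gates, away from the top and bottom rows, such that every level line crosses one of them. So $|Q|$ is at most the sum of $\nu$ over the family. Lemma 7 and the triangle inequality give $[\langle Q^2\rangle]\le\Phi(r)^A$, uniformly in $s,s'$. By (4) and Lemma 5,

$$[\Sigma]\le A+4s_0^2\,\Phi(r)^A .$$

Since $s_0$ is of order $\ln r$, the proposition follows. ∎

## VI. Comparison with the earlier variance results

WD fitted $V_E\sim l^{-\theta}$ for $16\le l\le256$. They obtained $\theta=1.855(13)$ for the Ising model, $1.72(2)$ for the four-state Potts model and $1.30(3)$ for a weakly disordered Ashkin-Teller model. Theorem 1 shows that all three are effective exponents, since

$$\lim_{l\to\infty}\frac{-\ln V_E}{\ln l}=2$$

for each of these models.

Their theory gives $V_E\propto l^{-2}C^2$ to leading order, with $C$ the singular part of the specific heat. It was derived for $\alpha<0$ from an assumed scaling form. Equation (2) shows without that assumption that $l^{-2}[C_l]^2$ is a lower bound up to a constant, and that it is correct up to a factor $l^{o(1)}$. The bounds are also consistent with the replica prediction of Ref. [4], in which the total energy of the Ising model fluctuates as $l\ln\ln l$.

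The bound on the specific heat passes to infinite volume. Multiply the couplings by $\beta$ and let $\varepsilon(\beta)=\lim_l[E_l]/\beta$. By Theorem 2 the limit exists and is within $l^{-1}\Phi(l)^A$ of its finite size value. The derivative of the latter is $-[C_l]/\beta^2$. Choosing $l\approx1/t$ gives, for small $t>0$,

$$|\varepsilon(\beta+t)-\varepsilon(\beta)|\le t\,\Phi(1/t)^A .$$

Thus $\alpha\le0$ at any strength of disorder. In the pure four-state Potts model the boundary influence decays with exponent $1/2$ [21]. Theorem 2 shows that arbitrarily weak disorder raises this exponent to at least $1$.

In summary, the energy of the random bond Ashkin-Teller ferromagnet is strongly self-averaging up to a subpolynomial factor, at the critical point as well as away from it. We do not expect the factor $\Phi^A$ to be optimal, and we do not determine whether $l^2V_E$ stays bounded. A proof that the susceptibility fails to self-average in these models would need a lower bound on the effect of disorder at large scales. The present method does not provide one.

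## Appendix

We show that a small family of gates catches every spanning path. Diameters are taken in the maximum norm.

**Lemma 8.** *For large $r$ there is a family of at most $\Phi(r)^A$ gates, avoiding the top and bottom rows of $\mathcal R$, such that every simple lattice path in $\mathcal R$ from top to bottom crosses one of them.*

*Proof.* Fix integers $M\ge5$ and $d\ge1$. Say that a gate has *mesh* $d$ if its corners lie in $d\mathbb Z^2$ and its size $t$ is one of $d,2d,\dots,12Md$.

*Claim.* A path of diameter at least $(12M+1)d$ that crosses no gate of mesh $d$ contains $M$ edge-disjoint pieces of diameter at least $(12M+1)d/32$.

We may suppose that the vertical extent of the path is at least $(12M+1)d$. A piece of it then crosses a horizontal slab of height $12Md$ between two grid lines. Let this piece start at $(x_0,0)$ on the lower line. Let $\gamma_k$ be its part up to the first visit to height $kd$, and let $w_k$ be the width of $\gamma_k$.

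If $w_k\le(k-1)d$, then $\gamma_k$ crosses a square gate vertically. If $w_k\ge(k+1)d$, it crosses one horizontally. Hence

$$(k-1)d<w_k<(k+1)d\le2kd\qquad(1\le k\le12M).$$

The abscissa of the endpoint of $\gamma_k$ is within $d$ of $x_0$. Otherwise a grid abscissa would lie between the two, and $\gamma_k$ would cross a rectangular gate.

Consider the $4M$ pieces between the endpoints of $\gamma_{3i}$ and $\gamma_{3i+3}$, for $0\le i<4M$. Each increases the width by more than $d$. So each increases the extent to the left or to the right of $x_0$ by more than $d/2$. At least $2M$ pieces do so on the same side.

Each of the last $M$ of these starts within $d$ of $x_0$ and reaches a distance greater than $(M+1)d/2$ from it. Its diameter exceeds $(M-1)d/2\ge(12M+1)d/32$. This proves the claim.

Now take $M=\lceil\Phi(r)\rceil$ and $J=\lceil3\sqrt{\ln r}\,\rceil$. Let $d_0$ be the largest power of $32$ with $(12M+1)d_0\le r/100$. Put $d_j=32^{-j}d_0$ for $j<J$; these are integers when $r$ is large.

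Take all gates of these meshes that meet the part of $\mathcal R$ within $r/100$ of a middle row. Their diameters are at most $r/25$, so they avoid the top and bottom rows. Their number is at most $AJM^3\,32^{2J}\le\Phi(r)^A$.

A path from top to bottom has a piece of diameter $(12M+1)d_0$ that starts on the middle row. Suppose this piece crossed none of the chosen gates. Applying the claim $J$ times would give $M^J\ge r^3$ edge-disjoint nontrivial pieces. But $\mathcal R$ has fewer than $r^3$ edges. ∎

## References

1. S. Wiseman and E. Domany, Phys. Rev. E **52**, 3469 (1995); cond-mat/9506101.
2. A. Aharony and A. B. Harris, Phys. Rev. Lett. **77**, 3700 (1996).
3. S. Wiseman and E. Domany, Phys. Rev. E **58**, 2938 (1998).
4. V. Dotsenko, Yu. Holovatch, M. Dudka and M. Weigel, arXiv:1611.07817.
5. R. Agrawal, V. Dotsenko, M. Dudka, M. Picco, E. Marinari and G. Oshanin, arXiv:2605.05915.
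6. J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
7. A. B. Harris, J. Phys. C **7**, 1671 (1974).
8. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
9. P. Dario, M. Harel and R. Peled, arXiv:2101.01711.
10. Z.-Y. Su and X. Sun, arXiv:2612.07742, Theorem 3.1.
11. M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019).
12. M. Lis, arXiv:2009.12131.
13. A. Glazman and R. Peled, arXiv:1909.03436; A. Glazman and P. Lammers, *Delocalisation and continuity in 2D: loop O(2), six-vertex, and random-cluster models*.
14. M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).
15. M. Aizenman, Nucl. Phys. B **485**, 551 (1997).
16. B. Bollobás and O. Riordan, Probab. Theory Relat. Fields **136**, 417 (2006).
17. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
18. D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011), Lemma 2.4.
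19. P. Brändén, Adv. Math. **216**, 302 (2007), Theorem 5.6.
20. J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).
21. H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu and J. Xia, arXiv:2605.30030.
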